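\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exam}[theorem]{Example}
\newtheorem{ques}{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\tq}{\ge_T}
\newcommand{\omoneom}{(\omega_1,\omega)}
\newcommand{\four}{(\omega_1,\omega_1,\omega,\omega)}
\newcommand{\PID}{\mathrm{PID}(\omega_1)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\title{Productive versus Powerful Calibre $(\omega_1,\omega)$}
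\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed set has calibre $\omoneom$ when each uncountable subset has an infinite part with an upper bound. It has this calibre productively when its product with any directed set of calibre $\omoneom$ has it, and powerfully when its countable power has it.

Gartside and Morgan asked whether a directed set can be productively but not powerfully calibre $\omoneom$. We prove that this is independent of ZFC. (1) Under CH and the P-ideal dichotomy on $\omega_1$, the productive directed sets are exactly those of calibre $\four$, and all their $\Sigma$-products have calibre $\omoneom$. (2) In a ccc forcing extension there is a productive directed set which is not powerful.

We also determine, in ZFC, the Tukey position of $\sum\omega^{\omega_1}$ among Isbell's examples. This was previously known assuming $\omega_1<\mathrm{cov}(\mathcal N)$.
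\end{abstract}

\section{Introduction}

\emph{Calibre $\omoneom$} is the chain condition which asks that every uncountable subset of a directed set have an infinite subset with an upper bound. It has been known since Todorcevic \cite{Tod} that, in ZFC, two directed sets can satisfy this condition while their product does not. Gartside and Morgan \cite{GM} therefore singled out two stronger properties. A directed set $P$ is \emph{productively calibre $\omoneom$}, or just \emph{productive}, if $P\times Q$ has calibre $\omoneom$ whenever $Q$ does. It is \emph{powerfully calibre $\omoneom$}, or just \emph{powerful}, if $P^\omega$ has calibre $\omoneom$. They showed in ZFC that calibre $\omoneom$ implies neither property, and that powerful does not imply productive. The remaining implication was left as their Question~1. We settle it.

\begin{theorem}\label{main}
If ZFC is consistent, then the statement `every productively calibre $\omoneom$ directed set is powerfully calibre $\omoneom$' is independent of ZFC.
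\end{theorem}

On the positive side we obtain a characterization. Under CH and the P-ideal dichotomy of Abraham and Todorcevic \cite{AT}, the sufficient condition for productivity given in \cite{GM}, calibre $\four$, is also necessary (Theorem~\ref{char}). In ZFC every $\Sigma$-product of directed sets with that calibre has calibre $\omoneom$ (Theorem~\ref{sigma}). This complements the $\Sigma$-product theorems of \cite{FGM} and \cite{GM}, whose hypotheses are topological. The main step is a CH construction which shows, in particular, that $\omega^\omega$ need not be productive (Theorem~\ref{michael}). It is an order-theoretic analogue of Michael's CH example \cite{Mic} of a Lindel\"of space whose product with the irrationals is not Lindel\"of.

The consistent counterexample (Example~\ref{ex} and Theorem~\ref{force}) is made from compact subsets of $\omega_1$ of finite Cantor--Bendixson height. Ideals of compact sets of restricted height were studied in \cite{LV} and \cite{GM}. Our sets are productive because, in any directed set of calibre $\omoneom$, an $\omega_1$-sequence is bounded on a set of indices of order type $\omega^2$. So it suffices to bound one infinite subset of each such set, an idea reminiscent of the almost disjoint refinements of \cite{BV}. The chain condition for our forcing is proved by adapting the usual amalgamation argument for iterations which fill gaps, see \cite{Lav}.

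Gartside and Morgan also compared $\sum\omega^{\omega_1}$ with the directed sets $\text{NWD}$, $\mathcal Z_0$ and $\ell_1$ from Isbell's list \cite{Isbell}, and with Fremlin's $\E_\mu$ \cite{Frem}. They proved that it lies below none of the four and, assuming $\omega_1<\mathrm{cov}(\mathcal N)$, above none of them. We remove the assumption (Corollary~\ref{isbell}) by showing that suitable Tukey quotients of a $\Sigma$-product are already quotients of a countable subproduct (Theorem~\ref{factor}).

We do not know how far the hypotheses of our positive results can be weakened.

\begin{ques}
Does CH alone imply that productive directed sets are powerful? Does $\bb=\omega_1$ imply that $\omega^\omega$ is not productive?
\end{ques}

Section~\ref{sec:pre} collects what we need about calibres and countable compact sets. The positive results are in Section~\ref{sec:thms}, and the example and its forcing are in Section~\ref{sec:ex}. Isbell's directed sets are treated in Section~\ref{sec:isbell}.

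\section{Preliminaries}\label{sec:pre}

\subsection{Calibres and Tukey Quotients}

A sequence $(p_\xi)_{\xi<\omega_1}$ in a directed set $P$ is \emph{bounded on} $S\subseteq\omega_1$ if $\{p_\xi:\xi\in S\}$ has an upper bound. Every such sequence is constant or injective on an uncountable set, so calibres can be expressed with sequences. Thus $P$ has calibre $\omoneom$ if and only if every $\omega_1$-sequence is bounded on an infinite set. It has \emph{calibre $\four$} if every $\omega_1$-sequence admits an uncountable $S$ such that each infinite subset of $S$ has an infinite subset on which the sequence is bounded. This calibre implies productivity \cite[Lemma 3.11]{GM}. Clearly finite products of productive directed sets are productive.

We write $P\tq Q$ if there is a \emph{Tukey map} $Q\to P$, one sending unbounded sets to unbounded sets. Products have the coordinatewise order. Eventual domination in $\omega^\omega$ is denoted $\le^*$, and $\bb$ is the least size of a $\le^*$-unbounded set. The \emph{$\Sigma$-product} $\sum_\alpha P_\alpha$ consists of those $p$ in $\prod_\alpha P_\alpha$ for which $\supp p=\{\alpha:p(\alpha)\ne\min P_\alpha\}$ is countable. A minimum is adjoined to any factor which lacks one.

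\begin{lemma}\label{omega2}
If $Q$ has calibre $\omoneom$, then every $\omega_1$-sequence in $Q$ is bounded on a set of order type $\omega^2$.
\end{lemma}

\begin{proof}
Recursively choose sets $C_\nu\subseteq\omega_1$ of order type $\omega$, for $\nu<\omega_1$, each lying above the earlier ones, such that the sequence is bounded on $C_\nu$, say by $r_\nu$. Now $(r_\nu)_\nu$ is bounded on a set $N$ of order type $\omega$. Take $\bigcup_{\nu\in N}C_\nu$.
\end{proof}

\subsection{Countable Compact Sets}

Let $\K(X)$ be the set of compact subsets of $X$, ordered by inclusion. An \emph{ideal} of closed sets is a family closed under finite unions and closed subsets. For closed $A\subseteq X$, let $A^{(k)}$ be the $k$th Cantor--Bendixson derivative, where $A^{(0)}=A$. We say $A$ has \emph{finite height} if $A^{(k)}=\emptyset$ for some $k<\omega$.

Let $\rho_A(z)$ be the least $k<\omega$ with $z\notin A^{(k)}$, or $\infty$ if there is none. Then $\rho_{A\cup B}=\max(\rho_A,\rho_B)$. If $\rho_A(z)$ is finite, then
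\begin{equation}\label{drop}
\rho_A(y)\le\max(\rho_A(z)-1,0)\quad\text{for all $y\ne z$ in some neighborhood of $z$.}
\end{equation}

\begin{lemma}\label{delta}
Let $k<\omega$, and let $A_\xi\in\K(\omega_1)$ satisfy $A_\xi^{(k)}=\emptyset$ for all $\xi<\omega_1$. Then there are $\gamma<\omega_1$ and an uncountable $S$ such that $A_\xi\setminus[0,\gamma]$ lies entirely below $A_\eta\setminus[0,\gamma]$ whenever $\xi<\eta$ are in $S$.
\end{lemma}

\begin{proof}
We can choose $S$ recursively, provided there is a $\gamma$ such that each interval $(\gamma,\gamma']$ is missed by uncountably many $A_\xi$. Suppose there is no such $\gamma$. Then we can find an increasing sequence of disjoint intervals, of ordinal length $\omega^k$, each of which meets all but countably many $A_\xi$. Some $A_\xi$ meets them all. Being compact, it has order type greater than $\omega^k$, and so $A_\xi^{(k)}\neq\emptyset$, a contradiction.
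\end{proof}

\subsection{Tame Directed Sets}

Call a directed set \emph{tame} if each subset of size at most $\omega_1$ is a countable union of bounded sets.

\begin{lemma}[Assuming $\omega_1<\bb$]\label{tameprod}
Countable products of tame directed sets are tame.
\end{lemma}

\begin{proof}
Let $E\subseteq\prod_iP_i$ have size at most $\omega_1$. For each $i$ choose an increasing sequence $(p_{i,l})_l$ such that every member of $\pi_i[E]$ is below some term. For $e\in E$ choose $f_e\in\omega^\omega$ with $e(i)\le p_{i,f_e(i)}$ for all $i$, and take $f$ with $f_e\le^*f$ for all $e$. Each $e$ is below $(p_{i,g(i)})_i$ for one of the countably many finite modifications $g$ of $f$.
\end{proof}

\begin{lemma}[Assuming $\omega_1<\bb$]\label{glue}
Let $K$ be a countable compact Hausdorff space. For $x\in K$, let $\J_x\subseteq\K(K)$ be a tame ideal containing every closed set which misses $x$. Then, for each $k<\omega$, the ideal
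\[\mathcal R_k=\Big\{A\in\bigcap_{x\in K}\J_x:A^{(k)}=\emptyset\Big\}\]
is tame. In particular, $\{A\in\K(K):A^{(k)}=\emptyset\}$ is tame.
\end{lemma}

\begin{proof}
We use induction, starting from $\mathcal R_0=\{\emptyset\}$. Let $\mathcal A\subseteq\mathcal R_{k+1}$ have size at most $\omega_1$. After splitting $\mathcal A$ into countably many pieces, we may assume that $A^{(k)}$ is the same finite set $E$ for all $A\in\mathcal A$, and that for each $x\in E$ one set $D_x\in\J_x$ contains every member of $\mathcal A$.

Partition $K\setminus E$ into countably many compact open sets $K_i$. For $A\in\mathcal A$, each $A\cap K_i$ is in $\mathcal R_k$. By Lemma~\ref{tameprod} we may split again and assume that there are $C_i\in\mathcal R_k$ with $A\cap K_i\subseteq C_i\subseteq K_i$ for all $A\in\mathcal A$ and all $i$. Put
\[C=\Big(E\cup\bigcup_iC_i\Big)\cap\bigcap_{x\in E}D_x.\]
Then $C$ is closed, contains every member of $\mathcal A$, and has $C^{(k)}\subseteq E$. If $x\in E$ then $C\subseteq D_x$. If $x\in K_i$ then $C\subseteq C_i\cup(K\setminus K_i)$. In both cases $C\in\J_x$, so $C\in\mathcal R_{k+1}$.

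For the last assertion take $\J_x=\K(K)$.
\end{proof}

\section{Product Theorems}\label{sec:thms}

\subsection{$\Sigma$-Products}

We begin by extending the diagonal argument of \cite[Lemma 3.8]{GM}.

\begin{theorem}\label{sigma}
If every $P_\alpha$ has calibre $\four$, then $\sum_\alpha P_\alpha$ has calibre $\omoneom$. In particular, calibre $\four$ implies powerful.
\end{theorem}

\begin{proof}
Let $(p_\xi)_{\xi<\omega_1}$ be a sequence in $\sum_\alpha P_\alpha$. Recursively choose coordinates $\alpha_n$, decreasing uncountable sets $S_n\subseteq\omega_1$, and distinct $\xi_n\in S_n$, such that $S_n$ witnesses calibre $\four$ for $(p_\xi(\alpha_n))_\xi$. By bookkeeping, arrange that every member of $C=\bigcup_n\supp p_{\xi_n}$ is some $\alpha_m$.

Each $S_m$ contains all but finitely many $\xi_n$. So there are decreasing infinite sets $N_m\subseteq\{\xi_n:n<\omega\}$ with $(p_\xi(\alpha_m))_\xi$ bounded on $N_m$. Take an infinite $N\subseteq N_0$ almost contained in every $N_m$. On $N$ the sequence is bounded in each coordinate from $C$, and equals the minimum in all others. Hence it has a bound with countable support.
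\end{proof}

\subsection{Products with $\omega^\omega$}

When $\omega_1<\bb$, the directed set $\omega^\omega$ is tame, and so productive. Under CH productivity fails, and the failure can be located in any unbounded family.

\begin{theorem}[Assuming CH]\label{michael}
Let $\mathcal X\subseteq\omega^\omega$ be a $\le^*$-unbounded family of nondecreasing functions. There are a directed set $Q$ with calibre $\omoneom$ and a sequence $((x_\alpha,q_\alpha))_{\alpha<\omega_1}$ in $\mathcal X\times Q$ which is not bounded, in $\omega^\omega\times Q$, on any infinite set.
\end{theorem}

\begin{proof}
We recursively choose $x_\alpha\in\mathcal X$, a set $A_\alpha$ with $\alpha\in A_\alpha\subseteq\alpha+1$, and a \emph{rank} $r(\alpha)<\omega$. The letters $F,G,H$ denote finite subsets of $\omega_1$. For $n,L<\omega$ put
\[A[G]=\bigcup_{\alpha\in G}A_\alpha,\qquad K(n,L)=\{\alpha:x_\alpha(n)\le L\}.\]
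The set $K(n,L)$ decreases with $n$ and increases with $L$. In the end $Q$ will be the family of all $A[G]$, ordered by inclusion, and $q_\alpha=A_\alpha$.

A \emph{test} is a triple $(n,L,H)$. It is \emph{below $\alpha$} if $H\subseteq\alpha$. A set $A$ \emph{passes} the test if $A\cap K(n,L)\subseteq A[H]$. When $A\subseteq\alpha$ and the test is below $\alpha$, this is determined before stage $\alpha$. A set $\B$ of tests \emph{catches} $A$ if $A$ passes tests $(n,L,H)\in\B$ with $n$ arbitrarily large.

Using CH, list the countable sets of tests as $\B_\gamma$, $\gamma<\omega_1$. Also list the $\omega$-sequences of finite subsets of $\omega_1$ as $(F^\alpha_i)_{i<\omega}$, $\alpha<\omega_1$, each appearing uncountably often.

\smallskip
\noindent{\bf Stage $\alpha$.}
We keep the $\alpha$th sequence if all its terms are subsets of $\alpha$, the ranks of their elements have a common finite bound, and for some $n_\alpha$,
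\begin{equation}\label{conv}
A[F_i^\alpha]\cap K(n_\alpha,i)\subseteq A[F_0^\alpha]\quad\text{for all }i.
\end{equation}
Otherwise we replace every $F_i^\alpha$ by $\emptyset$ and set $n_\alpha=0$. Let $U_\alpha=\bigcup_iF_i^\alpha$, and let $r(\alpha)$ exceed the rank of each element of $U_\alpha$. For $c\subseteq\omega$ put $A^c=A[F_0^\alpha]\cup\bigcup_{i\in c}A[F_i^\alpha]$.

An \emph{$\alpha$-task} is a pair $(\gamma,G)$, with $\gamma\le\alpha$ and $G\subseteq\alpha$, such that all tests in $\B_\gamma$ are below $\alpha$, and $\B_\gamma$ catches $A[G\cup G']$ for every finite $G'\subseteq U_\alpha$. There are countably many $\alpha$-tasks.

Fix one. We check that $\B_\gamma$ catches $A[G]\cup A^c$ for comeager many $c\subseteq\omega$. Let $N\ge n_\alpha$, $m<\omega$ and $s\subseteq m$. By the definition of a task, $A[G]\cup A^s$ passes some $(n,L,H)\in\B_\gamma$ with $n\ge N$. By \eqref{conv}, $A[F_i^\alpha]\cap K(n,L)\subseteq A[F_0^\alpha]\subseteq A^s$ for all $i\ge L$. Hence $A[G]\cup A^c$ passes the same test whenever $c\cap\max(m,L)=s$. So for each $N$ a dense open set of $c$'s pass a test with $n\ge N$, as required.

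Choose an infinite $c_\alpha$ which works for all $\alpha$-tasks, and put $A_\alpha=A^{c_\alpha}\cup\{\alpha\}$. For each $\alpha$-task $(\gamma,G)$ and each $m$, choose a test $(n_m,L_m,H_m)\in\B_\gamma$ with $n_m\ge m$ which $A[G]\cup A^{c_\alpha}$ passes. Take $x_\alpha\in\mathcal X$ not eventually dominated by any of the countably many functions $m\mapsto L_m$. For each task there are then infinitely many $m$ with $x_\alpha(n_m)\ge x_\alpha(m)>L_m$, that is, with $\alpha\notin K(n_m,L_m)$. Therefore
\begin{equation}\label{task}
\B_\gamma\text{ catches }A[G\cup\{\alpha\}]\text{ for every $\alpha$-task }(\gamma,G).
\end{equation}

This completes the recursion. We verify three claims:
\begin{itemize}
\item[(a)] the sequence $(x_\alpha)_\alpha$ is not bounded on any infinite subset of any $A[G]$;
\item[(b)] if a set $\B$ of tests catches every $A[G]$, then so does some countable subset of $\B$; and
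\item[(c)] $Q$ has calibre $\omoneom$.
\end{itemize}
If $(q_\alpha)_\alpha$ is bounded on $D$, then $D$ is contained in some $A[G]$. So (a) and (c) give the theorem.

\smallskip
\noindent{\bf For (a):}
It suffices to treat each $A_\alpha$, by induction. If the sequence is bounded on $D\subseteq A_\alpha$, then $D\subseteq K(n_\alpha,L)$ for some $L$. By \eqref{conv}, $D\subseteq\{\alpha\}\cup\bigcup_{i\le L}A[F_i^\alpha]$. So $D$ is finite by the inductive hypothesis.

\smallskip
\noindent{\bf For (b):}
For $r,p<\omega$, let $\mathcal G(r,p)$ consist of the finite sets whose elements all have rank at most $r$, with at most $p$ of rank exactly $r$. We prove the following by lexicographic induction on $(r,p)$:
\begin{quote}
$(*)_{r,p}$\quad for every $G_0$, some countable subset of $\B$ catches $A[G_0\cup G]$ for all $G\in\mathcal G(r,p)$.
\end{quote}
Claim (b) then follows by taking $G_0=\emptyset$ and a countable union.

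Since $\mathcal G(0,0)=\{\emptyset\}$, the statement $(*)_{0,0}$ is clear. Since $\mathcal G(r+1,0)=\bigcup_p\mathcal G(r,p)$, the statement $(*)_{r+1,0}$ follows from its predecessors.

For $(*)_{r,p+1}$, fix $G_0$ and let $\B_\gamma\subseteq\B$ witness $(*)_{r,0}$ for $G_0$. Choose $\beta\ge\gamma$ such that $G_0\subseteq\beta$ and all tests in $\B_\gamma$ are below $\beta$. Let $\mathcal G$ consist of those $G\in\mathcal G(r,p+1)$ which have no element of rank $r$ below $\beta$. We show, by induction on $\max G$, that $\B_\gamma$ catches $A[G_0\cup G]$ for every $G\in\mathcal G$.

If $G\subseteq\beta$, then $G\in\mathcal G(r,0)$ and we are done. Otherwise let $\alpha=\max G\ge\beta$. The elements of $U_\alpha$ have rank less than $r$. So, for each finite $G'\subseteq U_\alpha$, the set $(G\setminus\{\alpha\})\cup G'$ belongs to $\mathcal G$ and is contained in $\alpha$. By induction, $(\gamma,G_0\cup(G\setminus\{\alpha\}))$ is an $\alpha$-task, and \eqref{task} applies.

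Each remaining member of $\mathcal G(r,p+1)$ has the form $\{\eta\}\cup G$ with $\eta<\beta$ and $G\in\mathcal G(r,p)$. These are handled by applying $(*)_{r,p}$ to the countably many sets $G_0\cup\{\eta\}$.

\smallskip
\noindent{\bf For (c):}
Consider a sequence $(A[G_\xi])_{\xi<\omega_1}$. We may assume that the ranks occurring in the $G_\xi$ have a common finite bound. Let $\B$ be the set of tests passed by $A[G_\xi]$ for only finitely many $\xi$. No countable subset of $\B$ catches every $A[G_\xi]$. So, by (b), some $A[H]$ is not caught by $\B$.

As $A[H]$ passes every test $(n,L,H)$, there is an $n$ such that $(n,L,H)\notin\B$ for all $L$. Hence we can choose distinct $\xi_1,\xi_2,\ldots$ with $A[G_{\xi_i}]\cap K(n,i)\subseteq A[H]$. The sequence $(H,G_{\xi_1},G_{\xi_2},\ldots)$ is listed at a stage $\alpha$ above all the ordinals occurring in it, and at that stage it is kept. Thus $A[G_{\xi_i}]\subseteq A_\alpha$ for the infinitely many $i\ge1$ in $c_\alpha$.
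\end{proof}

\subsection{Productive Implies Powerful}

An ideal $\J$ of countable subsets of $\omega_1$, containing the finite sets, is a \emph{P-ideal} if any countably many of its members are almost contained in a single member. Let $\PID$ be the statement that, for every such P-ideal, either
\begin{itemize}
\item some uncountable subset of $\omega_1$ has all its countable subsets in $\J$, or
\item $\omega_1$ is a countable union of sets having no infinite subset in $\J$.
\end{itemize}
Abraham and Todorcevic \cite{AT} proved that CH together with $\PID$ is consistent relative to ZFC.

\begin{proposition}[Assuming CH]\label{pideal}
Let $P$ be productive, and let $(p_\xi)_{\xi<\omega_1}$ be a sequence in $P$. Let $\J$ consist of the countable sets having no infinite subset on which the sequence is bounded. Then $\J$ is a P-ideal.
\end{proposition}

\begin{proof}
Clearly $\J$ is an ideal containing the finite sets. Let $b_n\in\J$, for $n<\omega$, be infinite sets, enumerated injectively as $b_n=\{\beta_{n,l}:l<\omega\}$. For $p\in P$ define
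\[x_p(n)=\max\big(\{0\}\cup\{l:p_{\beta_{m,l}}\le p\text{ for some }m\le n\}\big).\]
The maximum exists because each $b_m$ is in $\J$. Every $x_p$ is nondecreasing, and $p\mapsto x_p$ is order-preserving.

Suppose $\{x_p:p\in P\}$ is $\le^*$-unbounded. Theorem~\ref{michael} gives a $Q$ with calibre $\omoneom$ and points $(p^\alpha,q_\alpha)\in P\times Q$ such that $((x_{p^\alpha},q_\alpha))_\alpha$ is bounded on no infinite set. Then the same holds for $((p^\alpha,q_\alpha))_\alpha$, contradicting productivity.

So there is an $f$ with $x_p\le^*f$ for all $p$. The set $b=\{\beta_{n,l}:l>f(n)\}$ almost contains every $b_n$. For each $p$, only finitely many pairs $(n,l)$ satisfy $f(n)<l\le x_p(n)$. Hence only finitely many $\beta\in b$ have $p_\beta\le p$, and so $b\in\J$.
\end{proof}

\begin{theorem}[Assuming CH and $\PID$]\label{char}
A directed set is productively calibre $\omoneom$ if and only if it has calibre $\four$.

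Hence every $\Sigma$-product of productive directed sets has calibre $\omoneom$, and every productive directed set is powerful.
\end{theorem}

\begin{proof}
Let $P$ be productive. Given an $\omega_1$-sequence in $P$, apply $\PID$ to the ideal $\J$ of Proposition~\ref{pideal}. The first alternative is impossible, since $P$ has calibre $\omoneom$. So some uncountable $S$ has no infinite subset in $\J$, and this $S$ witnesses calibre $\four$. The converse was noted in Section~\ref{sec:pre}. The rest follows from Theorem~\ref{sigma}.
\end{proof}

\section{A Product Example}\label{sec:ex}

We first derive the example from a combinatorial statement, and then force that statement. Let $Z=\omega\times2^\omega$, with $\omega$ discrete, and let $Z_m=\{0,\ldots,m-1\}\times2^\omega$. The sets $\{m\}\times2^\omega$ are the \emph{levels} of $Z$.

Let $(\dagger)$ assert that $\omega_1<\bb$ and that there are ideals $\E_n$, $n<\omega$, of countable closed subsets of $Z$, each containing all countable compact sets, with the following properties.
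\begin{itemize}
\item[(E1)] For each $n$ and each countable closed $T\subseteq Z$, the ideal $\{E\in\E_n:E\subseteq T\}$ is tame.
\item[(E2)] No infinite closed discrete set belongs to every $\E_n$.
\item[(E3)] Let $n,k<\omega$, and let $(z_i)_i$ have only finitely many terms in each level. For $i,l<\omega$, let $B_{i,l}\subseteq Z\setminus\{z_i\}$ be countable and compact, with $B_{i,l}^{(k)}=\emptyset$. Suppose each neighborhood of $z_i$ contains $B_{i,l}$ for all large $l$. Then $\bigcup_{i\in I}B_{i,l(i)}\in\E_n$ for some infinite $I\subseteq\omega$ and some choice of the $l(i)$.
\end{itemize}

\subsection{Productive, not Powerful}

\begin{exam}[Assuming $(\dagger)$]\label{ex}
There is a directed set which is productively calibre $\omoneom$ but not powerfully calibre $\omoneom$.
\end{exam}

\begin{proof}
Each limit ordinal $\delta<\omega_1$ is a topological sum of countably many compact intervals, each of which embeds in $2^\omega$. So we can fix a closed embedding $e_\delta:\delta\to Z$. Let
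\[\J^n_\delta=\{A\in\K(\omega_1):e_\delta[A\cap\delta]\in\E_n\},\]
and let $\J_\delta^n=\K(\omega_1)$ when $\delta$ is not a limit. These are ideals. If $\delta\notin A$ then $A\cap\delta$ is compact, and so $A\in\J_\delta^n$.

Let $P_n$ be the ideal of all sets of finite height in $\bigcap_\delta\J_\delta^n$. It contains the finite sets. We prove that
\begin{itemize}
\item[(a)] no infinite subset of $\omega_1$ is contained in a member of $P_n$ for every $n$, and
\item[(b)] each $P_n$ is productive.
\end{itemize}

Granting these, let $P$ consist of the points of $\prod_nP_n$ with only finitely many nonempty coordinates. Every $\omega_1$-sequence in $P$ has uncountably many terms in one finite subproduct, so $P$ is productive by (b). For $\alpha<\omega_1$, define $y_\alpha\in P^\omega$ by letting $y_\alpha(n)$ have $\{\alpha\}$ in coordinate $n$ and $\emptyset$ elsewhere. By (a), $(y_\alpha)_\alpha$ is bounded on no infinite set. So $P$ is not powerful.

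\smallskip
\noindent{\bf For (a):}
Otherwise there is such a set $D$ of order type $\omega$. With $\delta=\sup D$, the set $e_\delta[D]$ is infinite, closed discrete, and in every $\E_n$. This contradicts (E2).

\smallskip
\noindent{\bf For (b):}
First note that $\J_\delta^n\cap\K([0,\gamma])$ is tame whenever $\delta\le\gamma<\omega_1$. For limit $\delta$ this follows from (E1) with $T=e_\delta[\delta]$, because a bound $E\subseteq T$ yields the bound $e_\delta^{-1}[E]\cup[\delta,\gamma]$. For other $\delta$ it is trivial. By Lemma~\ref{glue}, the ideal $\{A\in P_n:A\subseteq[0,\gamma],\ A^{(k)}=\emptyset\}$ is tame for all $\gamma$ and $k$.

Now let $Q$ have calibre $\omoneom$, and let $((A_\xi,q_\xi))_{\xi<\omega_1}$ be a sequence in $P_n\times Q$. Using Lemma~\ref{delta} and then tameness, pass to an uncountable subsequence for which there are $k$, $\gamma$ and $A^*\in P_n$ such that:
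\begin{itemize}
\item $A_\xi^{(k)}=\emptyset$ and $A_\xi\cap[0,\gamma]\subseteq A^*$ for all $\xi$, and
\item $B_\xi=A_\xi\setminus[0,\gamma]$ lies below $B_\eta$ whenever $\xi<\eta$.
\end{itemize}
If uncountably many $B_\xi$ are empty, the calibre of $Q$ finishes the proof. So assume none is empty.

By Lemma~\ref{omega2}, $(q_\xi)_\xi$ is bounded on a set of order type $\omega^2$. List it as $\{\xi(i,l):i,l<\omega\}$, increasing in the lexicographic order. Let $d_i=\sup_l\max B_{\xi(i,l)}$ and $\delta=\sup_id_i$. The $d_i$ are strictly increasing, and the sets $B_{\xi(i,l)}$ converge to $d_i$ from below as $l\to\infty$.

Apply (E3) to the points $e_\delta(d_i)$ and the sets $e_\delta[B_{\xi(i,l)}]$. We get an infinite $I$ and numbers $l(i)$ such that the compact set
\[B=\{\delta\}\cup\bigcup_{i\in I}B_{\xi(i,l(i))}\]
is in $\J_\delta^n$. For $\delta'<\delta$, the set $B$ is the union of finitely many members of $P_n$ and a compact set missing $\delta'$. For $\delta'>\delta$, it misses $\delta'$. So $B$ is in every $\J^n_{\delta'}$. Since $B^{(k)}\subseteq\{\delta\}$, we have $B\in P_n$. Thus $A^*\cup B$ bounds $A_{\xi(i,l(i))}$ for all $i\in I$, and the given sequence is bounded on an infinite set.
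\end{proof}

\subsection{Forcing the Ideals}

The following set of vectors reconciles (E2) with (E3). Let $\Gamma$ consist of all $v\in\omega^\omega$ such that
\[v(j)+|\{j'>j:v(j')>0\}|\le j\quad\text{whenever }v(j)>0.\]
Every member of $\Gamma$ has finite support, and $\Gamma$ is countable, compact and downward closed. For $v\in\Gamma$, let $v^-$ be obtained by lowering each positive entry by one. For $j$ above the support of $v$, let $v^{[j]}$ be $v^-$ with its $j$th entry changed to $j$. Then $v^{[j]}\in\Gamma$, since the drop in the old entries makes up for the one new point of the support.

A \emph{frame} on a clopen set $U\subseteq Z$ is a locally constant map $U\to\Gamma$. There are only countably many frames on each $Z_m$. A \emph{system} is a sequence $\bA=(A_j)_{j<\omega}$ of countable closed subsets of $Z$, all but finitely many empty. Unions and inclusions of systems are coordinatewise. We put $\rho_\bA(z)=(\rho_{A_j}(z))_j$.

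A system $\bA$ is \emph{admissible} on a set if $\rho_\bA$ takes its values there in $\Gamma$. It \emph{fits} a frame $\phi$ on $Z$ if $\rho_\bA\le\phi$ off some $Z_m$. By \eqref{drop} and compactness, if $\bA$ is admissible on a compact open set, then some frame on that set lies above $\rho_\bA$.

Countable closed sets remain closed in forcing extensions, with the same derivatives, and frames are reinterpreted from their codes. So these notions are absolute.

Start with a ground model $V$ in which $2^{\omega}\ge\omega_2$. We define a finite support iteration $(\PP_\zeta)_{\zeta\le\omega_2}$, where
\[\PP_{\zeta+1}=\PP_\zeta*\dot\FF_\zeta*\dot\DD_\zeta.\]
Write $V_\zeta$ for the extension by $\PP_\zeta$. The forcing $\FF_\zeta$ will add a frame $\phi_\zeta$ on $Z$.

In $V_\zeta$, let $\HH_\zeta$ consist of the empty system and all systems which, for some $\xi<\zeta$, belong to $V_{\xi+1}$ and fit $\phi_\xi$. A condition in $\FF_\zeta$ is a pair $(s,\bA)$, where the \emph{stem} $s$ is a frame on some $Z_m$, and $\bA\in\HH_\zeta$ is admissible off $Z_m$. We set $(s',\bA')\le(s,\bA)$ if
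\[s'\supseteq s,\qquad\bA'\supseteq\bA,\qquad\rho_\bA\le s'\text{ on }\dom s'\setminus\dom s.\]
Stems can always be lengthened without changing the system. So the union $\phi_\zeta$ of the generic stems is a frame on $Z$, and $(s,\bA)$ forces $\rho_\bA\le\phi_\zeta$ off $\dom s$.

The forcing $\DD_\zeta$ is the finite support iteration of Hechler forcing of length $\omega_2^V$. It is $\sigma$-centered, by a standard argument. Indeed, conditions with all their Hechler stems decided are dense. Finitely many of these have a common extension if their stems agree on common coordinates. And $(\omega^{<\omega})^{\omega_2^V}$ is separable, since $\omega_2^V$ injects into the reals. Fix names for a partition of $\DD_\zeta$ into centered pieces indexed by $\omega$.

\begin{lemma}\label{fits}
The family $\HH_\zeta$ is closed under finite unions, and all its members fit $\phi_\zeta$.
\end{lemma}

\begin{proof}
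We use induction on $\zeta$, the case $\zeta=0$ being trivial. Let $\bA,\bB\in\HH_\zeta$, witnessed by $\xi\le\xi'<\zeta$. Both systems are in $V_{\xi'+1}$ and, by induction, both fit $\phi_{\xi'}$. The same then holds for $\bA\cup\bB$.

Now let $(s,\bA)\in\FF_\zeta$ and $\bB\in\HH_\zeta$. Since $\bA\cup\bB$ fits a frame, it is admissible off some $Z_m\supseteq\dom s$. Lengthen $s$ to a frame $s'$ on $Z_m$ with $(s',\bA)\le(s,\bA)$. Then $(s',\bA\cup\bB)$ extends $(s,\bA)$ and forces that $\bB$ fits $\phi_\zeta$.
\end{proof}

\begin{lemma}\label{ccc}
The forcing $\PP_{\omega_2}$ is ccc.
\end{lemma}

\begin{proof}
Regard conditions as functions with finite domain, whose value at $\eta$ consists of names for a stem, a system and a member of $\DD_\eta$. Trivial values are allowed. Call $p$ \emph{$m$-regular} if, for each $\eta\in\dom p$:
\begin{itemize}
\item the stem at $\eta$ is a ground model frame $s_\eta$ on $Z_m$;
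\item the part of $p$ in $\PP_\eta*\dot\FF_\eta$ decides which centered piece contains its $\DD_\eta$-component; and
\item if $\eta>0$, there are $\xi\in\eta\cap\dom p$ and a $\PP_{\xi+1}$-name $\dot\bA$ for a system, such that every condition forces $\rho_{\dot\bA}\le\phi_\xi$ off $Z_m$, and $p{\restriction}\eta$ forces that the system at $\eta$ is $\dot\bA$.
\end{itemize}
For each $\eta>0$ in $\dom p$, fix one such pair $(\xi,\dot\bA)$ and call it a \emph{request} of $p$. We claim:
\begin{itemize}
\item[(a)] for all $p\in\PP_\zeta$ and $m_0$, there are $m\ge m_0$ and an $m$-regular $q\le p$ in $\PP_\zeta$ with $\dom q\supseteq\dom p$; and
\item[(b)] two $m$-regular conditions are compatible if they have the same stems and centered pieces on their common domain.
\end{itemize}
There are only countably many stems and pieces, so the ccc follows from these claims by the $\Delta$-system lemma.

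\smallskip
\noindent{\bf For (a):}
We use induction on $\zeta$. Only the case $\zeta=\eta+1$, with $\eta\in\dom p$, needs attention. First strengthen $p$ to decide the centered piece at $\eta$. If $\eta=0$, it remains only to lengthen the stem.

Let $\eta>0$. In $V_\eta$, the system $\bA$ at $\eta$ belongs to $V_{\xi+1}$ and satisfies $\rho_\bA\le\phi_\xi$ off $Z_{m_1}$, for some $\xi<\eta$ and $m_1\ge m_0$. By increasing $m_1$ or lengthening the stem, we may suppose the stem $s$ has domain $Z_{m_1}$. Strengthen $p{\restriction}\eta$ to decide $\xi$, $m_1$, $s$ and a $\PP_{\xi+1}$-name $\dot\bA$ for $\bA$. Alter this name so that it denotes the empty system whenever it fails to denote a system satisfying the inequality.

Add $\xi$ to the domain. By induction, extend the part below $\eta$ to an $m$-regular condition, with $m\ge m_1$. That condition forces $\phi_\xi{\restriction}Z_m=s_\xi$. So we may lengthen $s$ by copying $s_\xi$ on $Z_m\setminus Z_{m_1}$. The result is $m$-regular.

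\smallskip
\noindent{\bf For (b):}
Let $p,p'$ be the two conditions and let $F=\dom p\cup\dom p'$. We define $q$ with domain $F$. At $\eta$, use the given stem $s_\eta$ and a common extension of the given $\DD_\eta$-components. For the system use
\[\dot\bB_\eta=\bigcup\{\dot\bA:(\xi,\dot\bA)\text{ is a request of $p$ or $p'$, and }\xi<\eta\}.\]
We check by induction along $F$ that this is a condition below $p$ and $p'$.

If $\eta=\min F$, then $\dot\bB_\eta$ is empty. Otherwise let $\theta$ be the predecessor of $\eta$ in $F$, and consider a request $(\xi,\dot\bA)$ with $\xi<\eta$. Then $\xi\le\theta$, so $\dot\bA$ names a member of $V_{\theta+1}$. Moreover $q{\restriction}\eta$ forces $\rho_{\dot\bA}\le\phi_\theta$ off $Z_m$. For $\xi=\theta$ this is part of regularity. For $\xi<\theta$ it holds because $\dot\bA\subseteq\dot\bB_\theta$.

Hence $q{\restriction}\eta$ forces that $\dot\bB_\eta$ is in $\HH_\eta$ and is admissible off $Z_m$. It also forces that $\dot\bB_\eta$ includes the systems of $p$ and $p'$ at $\eta$. So $(s_\eta,\dot\bB_\eta)$ extends their $\FF_\eta$-components. Their $\DD_\eta$-components are then forced into the same centered piece, and the common extension exists.
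\end{proof}

\begin{theorem}\label{force}
The statement $(\dagger)$ holds in $V_{\omega_2}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{ccc}, cardinals are preserved, and every $\omega_1$-sequence of reals in $V_{\omega_2}$ lies in some $V_\zeta$ with $\zeta<\omega_2$. The forcings $\DD_\zeta$ ensure that $\omega_1<\bb$ in each $V_{\zeta+1}$ and in $V_{\omega_2}$.

Let $\HH=\bigcup_{\zeta<\omega_2}\HH_\zeta$, an increasing union. Let $\E_n$ consist of the closed subsets of the sets $\bigcup_{j\ge n}A_j$, for $\bA\in\HH$. By Lemma~\ref{fits}, this is an ideal. It contains all countable compact sets, because a system of compact sets fits every frame.

\smallskip
\noindent{\bf For (E1):}
Take $\omega_1$ many members of $\E_n$ inside $T$, witnessed by systems $\bA^\nu$, $\nu<\omega_1$. Choose $\zeta$ such that $V_\zeta$ contains the sequence $(\bA^\nu)_\nu$ and an enumeration of $T$, and all $\bA^\nu$ are in $\HH_\zeta$. By Lemma~\ref{fits}, each system $(A_j^\nu\cap T)_j$ fits $\phi_\zeta$.

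Work in $V_{\zeta+1}$. For $m,J<\omega$, let $\mathcal S_{m,J}$ be the directed set of systems $\bA$ of subsets of $T$ such that $A_j=\emptyset$ for $j\ge J$, and $\rho_\bA\le\phi_\zeta$ off $Z_m$. Partition $T\setminus Z_m$ into compact, relatively open sets $T_i$ on which $\phi_\zeta$ has a constant value $v_i$. Then $\mathcal S_{m,J}$ is isomorphic to
\[\prod_{j<J}\Big(\K(T\cap Z_m)\times\prod_i\{A\in\K(T_i):A^{(v_i(j))}=\emptyset\}\Big),\]
which is tame by Lemmas~\ref{tameprod} and~\ref{glue}.

Each $(A_j^\nu\cap T)_j$ lies in some $\mathcal S_{m,J}$. So there are countably many systems in $\bigcup_{m,J}\mathcal S_{m,J}$ such that each $(A_j^\nu\cap T)_j$ is included in one of them. These systems are in $V_{\zeta+1}$ and fit $\phi_\zeta$, so they are in $\HH$. The unions of their coordinates from $n$ onwards are the required bounds.

\smallskip
\noindent{\bf For (E2):}
Suppose $D$ is infinite and closed discrete, and that for each $n$ we have $D\subseteq\bigcup_{j\ge n}A^n_j$ with $\bA^n\in\HH$. By Lemma~\ref{fits}, all the $\bA^n$ fit one frame $\phi_\zeta$. As $\Gamma$ is compact, there are distinct $z_i\in D$ such that $\phi_\zeta(z_i)$ converges to some $v\in\Gamma$.

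Take $n$ above the support of $v$. Only finitely many coordinates of $\bA^n$ are nonempty, so some $A_j^n$ with $j\ge n$ contains infinitely many $z_i$. Each $Z_m$ contains only finitely many of them. Hence $\phi_\zeta(z_i)(j)\ge1$ for infinitely many $i$, contradicting $v(j)=0$.

\smallskip
\noindent{\bf For (E3):}
Work in a model $V_\zeta$ containing the given data, with enumerations. Fix a free ultrafilter $\mathcal U$ on $\omega$. For $\bA\in\HH_\zeta$, the vectors $\rho_\bA(z_i)$ are eventually in $\Gamma$, and their supports lie in one finite set. So they have a constant value $v_\bA\in\Gamma$ on a set in $\mathcal U$.

By Lemma~\ref{fits}, the $v_\bA$ form a directed family. Since $\Gamma$ is compact, their supremum $v$ is in $\Gamma$. Fix $j\ge\max(n,k)$ above the support of $v$.

Call $i$ \emph{good} if some $B_{i,l}$ lies in the level of $z_i$ and $\phi_\zeta$ equals $v^{[j]}$ on it. We show that $\FF_\zeta$ forces infinitely many $i$ to be good. Given $(s,\bA)$, choose an arbitrarily large $i$ with $z_i\notin\dom s$ and $\rho_\bA(z_i)=v_\bA\le v$. By \eqref{drop}, $z_i$ has an open neighborhood $U$, inside its level, such that $\rho_\bA\le v^-$ on $U\setminus\{z_i\}$. Choose $l$ and a clopen $W$ with $B_{i,l}\subseteq W\subseteq U\setminus\{z_i\}$.

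Lengthen $s$, staying above $\rho_\bA$, until its domain includes $U$. Then change its value on $W$ to $v^{[j]}$. Since $v^{[j]}\in\Gamma$ and $v^{[j]}\ge v^-$, we obtain an extension of $(s,\bA)$, and it forces $i$ to be good.

In $V_{\zeta+1}$, let $I$ be the set of good $i$, with witnesses $l(i)$, and put $B=\bigcup_{i\in I}B_{i,l(i)}$. Each level meets only finitely many of these sets. So $B$ is closed and $\rho_B\le k\le j$. Thus the system with $B$ in coordinate $j$, and all other coordinates empty, fits $\phi_\zeta$. It belongs to $V_{\zeta+1}$, and hence to $\HH$. As $j\ge n$, we have $B\in\E_n$.
\end{proof}

Theorem~\ref{main} now follows. The implication holds in the model of \cite{AT}, by Theorem~\ref{char}. It fails in $V_{\omega_2}$, by Theorem~\ref{force} and Example~\ref{ex}. By Theorem~\ref{sigma}, the example does not have calibre $\four$, so the characterization in Theorem~\ref{char} is independent of ZFC as well.

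\section{Isbell's Examples in ZFC}\label{sec:isbell}

Write $\E_\mu$ for the ideal of compact Lebesgue null subsets of $[0,1]$, $\text{NWD}$ for the ideal of closed nowhere dense subsets of $2^\omega$, $\mathcal Z_0$ for the density zero ideal, and $\ell_1$ for the summable sequences. Fremlin \cite{Frem} proved that $\omega^\omega\not\tq\E_\mu$, and that each of $\text{NWD}$, $\mathcal Z_0$ and $\ell_1$ is Tukey above $\E_\mu$. By \cite[Proposition 5.1]{GM}, none of these five directed sets is Tukey above $\sum\omega^{\omega_1}$. The relation $\sum\omega^{\omega_1}\not\tq\E_\mu$ is proved in \cite[Proposition 5.2]{GM} under $\omega_1<\mathrm{cov}(\mathcal N)$. We obtain it from a general result.

Following \cite{GM}, a directed set with a topology is \emph{DK} if each down set ${\downarrow}p=\{p':p'\le p\}$ is compact, and \emph{KSB} if each compact subset is bounded. Both properties pass to products. They hold for the discrete space $\omega$, and for $\K(M)$ with the Vietoris topology when $M$ is separable metrizable.

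\begin{theorem}\label{factor}
Let $P_\alpha$, $\alpha<\kappa$, be separable metrizable directed sets which are DK and KSB. Let $D$ be a second countable directed set whose down sets are closed. If $\sum_\alpha P_\alpha\tq D$, then $\prod_{\alpha\in C}P_\alpha\tq D$ for some countable $C\subseteq\kappa$.
\end{theorem}

\begin{proof}
Let $\psi:D\to\sum_\alpha P_\alpha$ be a Tukey map. For countable $C\subseteq\kappa$, put $P_C=\prod_{\alpha\in C}P_\alpha$ and $\psi_C=\pi_C\circ\psi$. The graph of $\psi_C$ is a separable subspace of $D\times P_C$.

So we can choose increasing sequences of countable sets $C_n\subseteq\kappa$ and $D_n\subseteq D$ such that the graph of $\psi_{C_n}{\restriction}D_n$ is dense in that of $\psi_{C_n}$, and $\supp\psi(d)\subseteq C_{n+1}$ for $d\in D_n$. Let $C=\bigcup_nC_n$ and $D'=\bigcup_nD_n$. Basic open sets involve finitely many coordinates, so the graph of $\psi_C{\restriction}D'$ is dense in the graph of $\psi_C$.

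We show that $\psi_C$ is a Tukey map. Suppose $B\subseteq D$ is nonempty and $\psi_C[B]\subseteq{\downarrow}p$. Fix a metric on $P_C$, and let $(U_i)_{i<\omega}$ list the members of a countable base for $D$ which meet $B$. By density, choose $d_i\in D'\cap U_i$ with $\psi_C(d_i)$ within $2^{-i}$ of ${\downarrow}p$.

By DK, the set ${\downarrow}p\cup\{\psi_C(d_i):i<\omega\}$ is compact, so by KSB it is bounded. All $\psi(d_i)$ have support in $C$, and hence they are bounded in $\sum_\alpha P_\alpha$. Since $\psi$ is a Tukey map, the $d_i$ have an upper bound $d$. Finally, $B\subseteq\overline{\{d_i:i<\omega\}}\subseteq{\downarrow}d$, so $B$ is bounded.
\end{proof}

\begin{corollary}\label{isbell}
For every cardinal $\kappa$ we have $\sum\omega^\kappa\not\tq\E_\mu$. Hence, in ZFC, $\sum\omega^{\omega_1}$ lies strictly above $\omega^\omega$ and is Tukey incomparable with $\E_\mu$, $\text{NWD}$, $\mathcal Z_0$ and $\ell_1$.
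\end{corollary}

\begin{proof}
In the Vietoris topology, $\E_\mu$ is second countable and has closed down sets. If $\sum\omega^\kappa\tq\E_\mu$, then Theorem~\ref{factor} gives $\omega^\omega\tq\E_\mu$, contrary to Fremlin's theorem. Projection shows that $\sum\omega^{\omega_1}\tq\omega^\omega$. The other assertions follow from the relations recalled at the start of this section.
\end{proof}

\end{document}
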